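\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\pd}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the convergence of the heat kernel expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all smooth potentials on an interval for which Hadamard's expansion of
the heat kernel converges. They are obtained, through a Fredholm determinant,
from entire functions of at most Gaussian growth, and the rate of growth gives
the exact radius of convergence. It follows that the only entire examples are
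the polynomials of degree at most two, and that for any other potential
convergence is possible only for discrete values of the coupling constant. For
a real periodic potential the radius equals the Gaussian decay rate of the
spectral gaps. In any dimension, the expansion of a real periodic potential
converges uniformly if and only if the potential is a sum of one-dimensional
examples in orthogonal directions.
\end{abstract}

\maketitle

\section{Introduction and examples}

Let $u$ be a smooth function on a convex open subset of $\R^d$ and let
$L=\Delta+u(x)$. For small $t$ the heat kernel of $L$ is described by the
Gaussian $(4\pi t)^{-d/2}e^{-|x-y|^2/4t}$ multiplied by the formal series
\begin{equation}\label{series}
\sum_{n=0}^{\infty}H_n(x,y)t^n .
\end{equation}
Hadamard's coefficients $H_n$ \cite{Hadamard} are the smooth solutions of
\begin{equation}\label{rec}
H_0=1,\qquad (x-y)\cdot\nabla_xH_n+nH_n=LH_{n-1},
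\end{equation}
where $L$ acts in $x$. Equivalently,
\begin{equation}\label{int}
H_n(x,y)=\int_0^1\sigma^{n-1}(LH_{n-1})(y+\sigma(x-y),y)\,d\sigma .
\end{equation}
In physics \eqref{series} is called the Schwinger--DeWitt expansion.

For analytic potentials the coefficients are locally $O(C^nn!)$, and
\eqref{series} is normally used only as an asymptotic series. Results on its
Borel summation can be found in \cite{Harge,LLT}. At the other extreme, for
$d=1$ the series terminates exactly for the rational solutions of the
Korteweg--de Vries hierarchy which decay at infinity \cite{Ifinite}.

The problem of deciding when \eqref{series} converges was raised by
Slobodenyuk \cite{S1}. He argued that the series diverges for every
non-quadratic potential if the coupling constant is treated as an independent
variable. As he pointed out, this leaves the question open for any given
potential, because different powers of the coupling constant may cancel. He
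found such cancellations, at discrete values of the coupling, for multiples of
$x^{-2}$, $\cosh^{-2}x$, $\sinh^{-2}x$, $\sin^{-2}x$ and for
$ax^2+\kappa x^{-2}$, and he asked for other examples \cite{S1,S2}.

Here we solve this problem completely for $d=1$. The series converges for
$|t|<T$ if and only if $u=2(\log\tau_f)''$, where $\tau_f$ is the
Gelfand--Levitan determinant of an entire function $f$ whose type with respect
to the order two is at most $1/4T$. The potential may be complex, and no
analyticity or boundary condition is assumed. For real periodic potentials we
compute the radius of convergence from the spectrum. In all dimensions we find
the real periodic potentials for which the convergence is uniform in $x$ and
$y$.

Some examples will show what to expect. For $d=1$ we get from \eqref{int}
\begin{equation*}
H_1(x,x)=u,\qquad H_2(x,x)=\frac{u''}{6}+\frac{u^2}{2},\qquad
H_n(x,x)=\frac{(n-1)!}{(2n-1)!}\,u^{(2n-2)}+\cdots,
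\end{equation*}
where the dots stand for nonlinear terms. The linear terms alone give a
convergent series when $u$ is entire and of at most Gaussian growth, as in
Kovalevskaya's theorem on the heat equation. For the full series this
condition is not necessary. Indeed, if $u=-w/x^2$, then
\begin{equation*}
H_n(x,y)=\frac{1}{n!\,(xy)^n}\prod_{j=0}^{n-1}\bigl(j(j+1)-w\bigr),
\end{equation*}
so the series terminates when $w=p(p+1)$ with $p$ an integer, and diverges
otherwise. Nor is the condition sufficient: we shall see that the series
diverges for $u=x^3$, $u=\cos x$ and $u=e^{-x^2}$. Kovalevskaya's condition
turns out to be the right one when it is imposed on $f$ instead of $u$. A
finite radius of convergence already occurs for $u=-\omega^2x^2$, where
Mehler's formula gives
\begin{equation}\label{mehler}
\sum_{n=0}^{\infty}H_n(x,x)t^n=
\left(\frac{2\omega t}{\sinh 2\omega t}\right)^{1/2}
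e^{-\omega x^2\tanh\omega t}.
\end{equation}

Section 2 contains the one-dimensional tools. We use a Borel transformed
version of Iliev's formula \cite{I} for $H_n$ in terms of the formal wave
function. We also follow Domrin \cite{D1,D2}, who showed for soliton equations
that formal scattering data of Gevrey order less than one give entire
determinants and meromorphic potentials. The classification and its
corollaries are proved in Section 3, and the formula for the radius in the
periodic case in Section 4.

Section 5 deals with several variables. The closest earlier result there is
the theorem of Feldman, Kn\"orrer and Trubowitz \cite{FKT}, who obtained
separation of variables in the plane from a finite-gap hypothesis. Our
hypothesis allows infinitely many gaps. For $d\geq2$ we do not treat
non-periodic potentials, and we do not know whether convergence near the
diagonal alone forces separation of variables.

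\section{Gevrey series and the Gelfand--Levitan equation}

Fix $0<T\leq\infty$. We denote by $\cE_T$ the space of entire functions $f$,
and by $\cG_T$ the space of formal series $a=\sum_{k\geq0}a_kz^{-k}$, for
which the respective norms
\begin{equation*}
\sup_{s\in\C}|f(s)|e^{-|s|^2/4S}\qquad\text{and}\qquad
\|a\|_S=\sum_{k=0}^{\infty}\frac{|a_k|S^{k/2}}{\Gamma(1+k/2)}
\end{equation*}
are finite for all $0<S<T$. A family is \emph{bounded} if each of these norms
is bounded on it. Differentiation, integration from $0$ and bounded
translations preserve bounded families in $\cE_T$. By Stirling's formula and
Cauchy's inequalities, the Borel transform
$\hat a(s)=\sum a_ks^k/k!$ is a bijection $\cG_T\to\cE_T$ under which bounded
families correspond, and
\begin{equation}\label{borel}
\sum_{k=0}^{\infty}\frac{|a_k||s|^k}{k!}\leq
C_{S,S'}\|a\|_{S'}\,e^{|s|^2/4S}\qquad\text{for } S<S'<T.
\end{equation}

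\begin{Lemma}\label{algebra}
We have $\|ab\|_S\leq\|a\|_S\|b\|_S$. If $a$ runs over a bounded family in
$\cG_T$ with $a_0=0$, then $(1+a)^{-1}$, $\log(1+a)$ and $e^a$ also run over
bounded families.
\end{Lemma}

\begin{proof}
The first claim follows from
$\Gamma(1+j/2)\Gamma(1+k/2)\leq\Gamma(1+(j+k)/2)$. If $a=z^{-1}b$, then $b$ is
bounded, since $\hat b=\hat a'$. Hence
$\|a^j\|_S\leq S^{j/2}\|b\|_S^j/\Gamma(1+j/2)$, and the three power series in
$a$ converge uniformly in each norm.
\end{proof}

Let $u$ be a smooth complex function on an open interval $I$, and let
$L=\pd_x^2+u$. Primes will denote derivatives in $x$. The Riccati equation
$m'+m^2+u=z^2$ has a unique formal solution
$m(x,z)=z+\sum_{k\geq1}m_k(x)z^{-k}$. It is the logarithmic derivative of
every formal solution $e^{xz}(1+O(z^{-1}))$ of $L\psi=z^2\psi$. The
coefficient $m_k$ is $(-2)^{-k}u^{(k-1)}$ plus a polynomial in lower
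derivatives, so $m(x_0,z)$ determines the Taylor series of $u$ at $x_0$. Put
\begin{equation*}
g(x,z)=\frac{2z}{m(x,z)-m(x,-z)}=\sum_{n=0}^{\infty}R_n(x)z^{-2n},
\qquad R_0=1.
\end{equation*}
The Riccati equation gives the standard relations
\begin{equation}\label{mg}
m=\frac zg+\frac{g'}{2g}
\end{equation}
and
\begin{equation}\label{lenard}
4R_{n+1}'=R_n'''+4uR_n'+2u'R_n .
\end{equation}
We also need the two-point series
\begin{equation}\label{W}
W(x,y,z)=g(y,z)\exp\int_y^x\bigl(m(r,z)-z\bigr)\,dr .
\end{equation}
By Lagrange inversion, the next identity is equivalent to the formula of
\cite[Theorem 3.1]{I}. We include a direct verification.

\begin{Lemma}\label{hadamard}
Let $q=s\bigl(s-2(x-y)\bigr)$. As formal power series in $s$,
\begin{equation}\label{WH}
\widehat W(x,y,s)=\sum_{n=0}^{\infty}H_n(x,y)\frac{q^n}{4^nn!}.
\end{equation}
In particular,
\begin{equation}\label{RH}
R_n(x)=\frac{(2n)!}{4^nn!}\,H_n(x,x).
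\end{equation}
\end{Lemma}

\begin{proof}
Let $U=1+O(z^{-1})$ be the series whose Borel transform is the right-hand side
of \eqref{WH}. We have
\begin{equation*}
(L+2\pd_x\pd_s)(H_nq^n)=q^nLH_n-4nq^{n-1}\bigl((x-y)\pd_xH_n+nH_n\bigr).
\end{equation*}
Thus \eqref{rec} gives $(L+2\pd_x\pd_s)\widehat U=0$. This says that $e^{xz}U$
solves $L\psi=z^2\psi$, so $\pd_xU=(m-z)U$. It remains to show that $U=g$ for
$x=y$. There both $\widehat U$ and $(\pd_x+\pd_s)\widehat U$ are even in $s$.
The latter is the Borel transform of $\pd_xU+z(U-1)=mU-z$. Hence $U$ and
$mU-z$ are even in $z$, which means that $U=g$.
\end{proof}

Now let $f\in\cE_T$ with $f(0)=0$, and put $F(x,y)=f(x+y)+f(|x-y|)$. For
$x>0$ let $\tau_f(x)$ be the Fredholm determinant of the kernel $F$ on
$[0,x]$. After rescaling,
\begin{equation}\label{tau}
\tau_f(x)=\sum_{k=0}^{\infty}\frac{x^k}{k!}\int_{[0,1]^k}
\det\bigl[f(x(a_i+a_j))+f(x|a_i-a_j|)\bigr]_{i,j=1}^k\,da .
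\end{equation}
By Hadamard's inequality, $\tau_f$ is entire, and it is bounded on compact
sets uniformly for $f$ in a bounded family. Also $\tau_f(0)=1$. Set
\begin{equation*}
u_f=2(\log\tau_f)'',\qquad Z_f=\{x\in\C:\tau_f(x)=0\}.
\end{equation*}
We need the following complex form of the construction of Gelfand and Levitan
\cite{GL}. The determinant formula for the potential goes back to \cite{Dyson}.

\begin{Lemma}\label{GL}
Let $L=\pd_x^2+u_f$. There is a formal solution $e^{-xz}\chi(x,z)$ of
$L\psi=z^2\psi$, with $\chi=1+O(z^{-1})$, such that the coefficients of $\chi$
are holomorphic on $\C\setminus Z_f$ and $\chi(x,\cdot)$ is locally bounded in
$\cG_T$ there. The series $m$ of $u_f$ satisfies
\begin{equation}\label{fm}
\frac{-z}{m(0,-z)}=1+2\sum_{k=0}^{\infty}f^{(k)}(0)z^{-k-1}.
\end{equation}
Moreover, $L\psi=0$ has a nonzero solution meromorphic in $\C$.
\end{Lemma}

\begin{proof}
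For small $x>0$ the equation
\begin{equation}\label{GLeq}
K(x,y)+F(x,y)+\int_0^xK(x,r)F(r,y)\,dr=0,\qquad 0\leq y\leq x,
\end{equation}
has a unique solution. It is smooth, as one sees by splitting the integral at
$r=y$, and $\pd_yK(x,0)=0$. By Fredholm's formulas, $\tau_f(x)K(x,xa)$ extends
to an entire function of $x$, continuous in $(x,a)\in\C\times[0,1]$, and
$K(x,x)=-\tau_f'/\tau_f$. In particular $u_f=-2\frac{d}{dx}K(x,x)$.

Introduce the even measures
\begin{equation*}
\rho_x=\delta_x+\delta_{-x}+K(x,|y|)\mathbf 1_{|y|<x}\,dy
\end{equation*}
and the operator $P=L-\pd_y^2$. Equation \eqref{GLeq} says that
$\rho_x+f(|\cdot|)*\rho_x=0$ for $|y|<x$. In the distribution $P\rho_x$ the
coefficient of $\delta_x+\delta_{-x}$ is $u_f+2\frac d{dx}K(x,x)=0$. Therefore
$P\rho_x=(PK)(x,|y|)\mathbf 1_{|y|<x}$. Since $P$ commutes with convolution in
$y$, the function $PK$ solves the homogeneous form of \eqref{GLeq}. Hence
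$P\rho_x=0$.

It follows that for every entire $\varphi$ the function $v=\varphi*\rho_x$,
that is,
\begin{equation*}
v(x,y)=\varphi(y+x)+\varphi(y-x)
+x\int_0^1K(x,xa)\bigl(\varphi(y+xa)+\varphi(y-xa)\bigr)da,
\end{equation*}
satisfies $Pv=0$. It extends meromorphically to $x\in\C$, with poles only in
$Z_f$. As $K(0,0)=-2f(0)=0$, we have $v(0,y)=2\varphi(y)$ and
$\pd_xv(0,y)=0$. The choice $\varphi=1$ proves the last claim.

Now take $\varphi=f$ and put $a_k(x)=\pd_y^kv(x,y)|_{y=x}$. Equation
\eqref{GLeq} at $y=x$ gives $a_0=-K(x,x)$, so $2a_0'=u_f$. The equation $Pv=0$
gives $2a_{k+1}'=La_k$. These relations say that $e^{-xz}\chi$ is a formal
solution, where $\chi=1+\sum_{k\geq0}a_kz^{-k-1}$. Its Borel transform
\begin{equation*}
\hat\chi(x,s)=1+\int_0^sv(x,x+r)\,dr
\end{equation*}
is locally bounded in $\cE_T$ for $x\notin Z_f$. Finally,
$a_k(0)=2f^{(k)}(0)$ and $a_k'(0)=2f^{(k+1)}(0)$. Thus $\chi'-z\chi=-z$ at
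$x=0$, which is \eqref{fm}.
\end{proof}

\section{Convergent expansions on the line}

We can now describe all one-dimensional potentials with a convergent
expansion.

\begin{Theorem}\label{main}
Let $u$ be a smooth complex function on an open interval $I\ni0$, and let
$0<T\leq\infty$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] The series $\sum H_n(x,x)t^n$ converges locally uniformly for
$x\in I$, $|t|<T$.
\item[(b)] $u=2(\log\tau_f)''$ on $I$ for some $f\in\cE_T$ with $f(0)=0$.
\item[(c)] The potential extends to a meromorphic function on $\C$ with a set
of poles $Z$, the $H_n$ extend holomorphically to $(\C\setminus Z)^2$, and
\eqref{series} converges locally uniformly for $x,y\in\C\setminus Z$, $|t|<T$.
\end{itemize}
The function $f$ is unique and is given by \eqref{fm}.
\end{Theorem}

\begin{proof}
Clearly (c) implies (a).

Assume (b). Then $Z=Z_f$, and in the notation of Lemma \ref{GL}
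\begin{equation*}
m(x,z)=z+\frac{\chi'(x,-z)}{\chi(x,-z)},\qquad
W(x,y,z)=g(y,z)\frac{\chi(x,-z)}{\chi(y,-z)}.
\end{equation*}
By Cauchy's inequality $\chi'$ is locally bounded in $\cG_T$ together with
$\chi$. By Lemma \ref{algebra} the same holds for $g$ and $W$. Hence
$\widehat W$ is holomorphic on $(\C\setminus Z)^2\times\C$, and
$|\widehat W|\leq Ce^{|s|^2/4S}$ for each $S<T$, locally uniformly in $x,y$.

By \eqref{WH}, the Taylor series of $\widehat W$ at $x=y=s=0$ is invariant
under $s\mapsto2(x-y)-s$. So $\widehat W$ itself is invariant, and
$\widehat W=\Phi(x,y,q)$ with $\Phi$ holomorphic on
$(\C\setminus Z)^2\times\C$. The Taylor coefficients of $\Phi$ in $q$ extend
$H_n/(4^nn!)$. For given $q$, one root $s$ of $s(s-2(x-y))=q$ satisfies
$|s|^2\leq|q|$. Thus $|\Phi|\leq Ce^{|q|/4S}$, and Cauchy's inequality on the
circle $|q|=4Sn$ gives
\begin{equation}\label{cauchy}
|H_n(x,y)|\leq C\,n!\,(e/n)^nS^{-n}\leq C'\sqrt n\,S^{-n}\qquad(n\geq1).
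\end{equation}
This proves (c).

Assume (a), and let $J\subset I$ be a compact interval. By \eqref{RH},
$\sup_J|R_n|\leq C_S\,n!\,S^{-n}$ for each $S<T$. We claim that
\begin{equation}\label{deriv}
\sup_J|R_n'|\leq CN_n,\qquad\text{where }N_n=\sup_J(|R_n|+|R_{n+1}|).
\end{equation}
Write \eqref{lenard} as $R_n'''=(4R_{n+1}-4uR_n)'+2u'R_n$. It shows that
$R_n''$ is a constant plus $O(N_n)$. Hence $R_n$ differs from a quadratic
polynomial by $O(N_n)$ in $C^1(J)$. This polynomial is $O(N_n)$ in the
supremum norm, and therefore also in $C^1(J)$. The claim follows.

Thus $g(x_0,\cdot)$ and $g'(x_0,\cdot)$ are bounded in $\cG_T$ for $x_0\in J$.
By \eqref{mg} and Lemma \ref{algebra}, so is
\begin{equation*}
\frac{-z}{m(x_0,-z)}=\frac{g(x_0,z)}{1-g'(x_0,z)/2z}=1+O(z^{-2}).
\end{equation*}
Let $2f_{x_0}$ be the derivative of its Borel transform. The functions
$f_{x_0}$ vanish at $0$ and form a bounded family in $\cE_T$. Consequently the
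potentials $u_{f_{x_0}}$ are holomorphic and uniformly bounded on one disc
$|x|\leq r$.

By \eqref{fm}, the potentials $u_{f_{x_0}}$ and $u(x_0+\cdot)$ have the same
series $m$ at $0$, and so the same Taylor series. Therefore
$|u^{(k)}|\leq Ck!\,r^{-k}$ on $J$. As $J$ is arbitrary, $u$ is real analytic.
It agrees with $u_{f_0}$ near $0$, and hence on $I$. This proves (b), and
uniqueness follows from \eqref{fm}.
\end{proof}

We note for use in Section 5 that the bounds on $f$ in this proof depend only
on the bounds for $H_n(x,x)$, $u$ and $u'$ on a fixed interval $J\ni0$.

Let $T(u)$ be the largest $T$ for which (a) holds, and put $T(u)=0$ if there
is none. Every value occurs. For instance, $f(s)=se^{s^2/4T}$ gives $T(u_f)=T$
for $0<T<\infty$. For analytic potentials the uniformity in (a) can be
dropped.

\begin{Corollary}
If $u$ is real analytic on $I$, then the radius of convergence of
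$\sum H_n(x,x)t^n$ equals $T(u)$ for all $x\in I$ outside a set of first
category.
\end{Corollary}

\begin{proof}
The radius is at least $T(u)$ everywhere. The points where it is larger lie in
countably many closed sets $\{x:|H_n(x,x)|\leq CS^{-n}\text{ for all }n\}$
with $S>T(u)$. If one of these contained an interval, Theorem \ref{main}
applied to that interval would give $T(u)\geq S$.
\end{proof}

\begin{Corollary}\label{poles}
Let $T(u)>0$. At each pole $a$ there is a positive integer $p$ such that
\begin{equation}\label{pole}
u(x)=-\frac{p(p+1)}{(x-a)^2}+O(1).
\end{equation}
Moreover, $\log|\tau_f(x)|\leq C(1+|x|^4)$. In particular, if $u$ has no
poles, then it is a polynomial of degree at most two.
\end{Corollary}

\begin{proof}
At a zero of $\tau_f$ of order $N$ we have $u=-2N(x-a)^{-2}+O(1)$. If the
meromorphic solution from Lemma \ref{GL} has order $k\in\Z$ at $a$, then
$k(k-1)=2N$. This gives \eqref{pole}.

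To estimate $\tau_f$, put $h(s)=f(s)-f(-s)$ and write $F=V+E$, where
\begin{equation*}
V(x,y)=h(x-y)\mathbf 1_{y<x},\qquad E(x,y)=f(x+y)+f(y-x).
\end{equation*}
The Volterra kernel $V$ is continuous and has determinant $1$. The operator
$(1+V)^{-1}-1$ has a kernel $h_1(x-y)\mathbf 1_{y<x}$. Since the map
$h\mapsto\sum h^{(k)}(0)z^{-k-1}$ turns Volterra convolution into
multiplication, Lemma \ref{algebra} gives $h_1\in\cE_T$, with $T=T(u)$. By the
multiplication theorem for Fredholm determinants, $\tau_f(x)$ is the
determinant of the kernel $xE_1(xa,xb)$ on $[0,1]$, where
\begin{equation*}
E_1(x,y)=E(x,y)+\int_0^xh_1(x-r)E(r,y)\,dr .
\end{equation*}
This holds first for $x>0$ and then for all $x\in\C$, as $E_1$ is entire.

For $|a|\leq2$ and $0\leq b\leq1$ the kernel is bounded by
$M=e^{C(1+|x|^2)}$. Truncating its Taylor series in $a$, we see that its
singular values satisfy $s_{j+1}\leq2^{1-j}M$. Hence
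\begin{equation*}
\log|\tau_f(x)|\leq\sum_{j\geq0}\log(1+2^{1-j}M)\leq C'(1+|x|^4).
\end{equation*}
If $\tau_f$ has no zeros, it follows that $\log\tau_f$ is a polynomial of
degree at most four.
\end{proof}

Example \eqref{mehler} shows that the exponent four cannot be lowered.
Applying \eqref{pole} to multiples of one potential, we see that the
discreteness of the coupling constant found in \cite{S1,S2} is a general fact.

\begin{Corollary}
Let $u$ be a smooth function on an interval which is not a polynomial of
degree at most two. There is a constant $c$ such that $T(\kappa u)=0$ for all
$\kappa\in\C$ outside the set $\{c\,p(p+1):p=0,1,2,\dots\}$.
\end{Corollary}

\section{Periodic potentials and spectral gaps}

Let $u$ be real, smooth and of period $\ell$. Denote by
$E_0<E_1^-\leq E_1^+<E_2^-\leq\cdots$ the periodic and antiperiodic
eigenvalues of $-L$, and by $\gamma_j=E_j^+-E_j^-$ the lengths of the gaps.
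Put
\begin{equation*}
\beta(u)=\liminf_{j\to\infty}\Bigl(\frac{\ell}{\pi j}\Bigr)^2
\log\frac1{\gamma_j}\in[0,\infty].
\end{equation*}
Adding a constant $c$ to $u$ multiplies \eqref{series} by $e^{ct}$, so we may
assume that $E_0=0$.

We use the following classical facts, see \cite{JM,MO,McKT}. We have
$E_j^{\pm}=(\pi j/\ell)^2+O(1)$, and $\gamma_j$ decays faster than any power
of $j$. Let $G(x,z)$ be the diagonal of the kernel of $(z^2-L)^{-1}$. Then
$2zG$ has the asymptotic expansion $g$ as $z\to+\infty$, uniformly in $x$, and
\begin{equation}\label{product}
2zG(x,z)=\prod_{j=1}^{\infty}
\frac{z^2+\mu_j(x)}{\sqrt{(z^2+E_j^-)(z^2+E_j^+)}},
\end{equation}
where $\mu_j(x)\in[E_j^-,E_j^+]$ are the Dirichlet eigenvalues on
$[x,x+\ell]$. If $\Lambda(k)$ is the Lyapunov exponent at the energy $k^2$,
then for $z>0$
\begin{equation}\label{poisson}
\frac1\ell\int_0^\ell2zG\,dx=\frac{d}{dz}\Lambda(iz),\qquad
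\Lambda(iz)=z+\frac z\pi\int_{\R}\frac{\Lambda(k)\,dk}{k^2+z^2}.
\end{equation}
For real $k$ the function $\Lambda$ is even and vanishes unless $k^2$ lies in
a gap. On the interval $(a,b)$ with $a^2=E_j^-$, $b^2=E_j^+$, $a>0$, it
satisfies
\begin{equation}\label{semi}
\sqrt{(k-a)(b-k)}\leq\Lambda(k)\leq C\gamma_j .
\end{equation}
For the lower bound see \cite{KK}. The upper bound holds because
$\cosh\ell\Lambda(k)=|D(k^2)|$, where the half-trace $D$ of the monodromy
matrix has the same value $\pm1$ at both ends of the gap, and $D''$ is bounded
on $[0,\infty)$.

\begin{Theorem}\label{hill}
For a smooth real periodic potential we have $T(u)=\beta(u)$. For every
$S<\beta(u)$ the series \eqref{series} converges uniformly for $x,y\in\R$,
$|t|\leq S$. The heat trace series $\sum t^n\int_0^\ell H_n(x,x)\,dx$ has
radius of convergence $2\beta(u)$.
\end{Theorem}

\begin{proof}
Write $T=T(u)$ and $\beta=\beta(u)$. We begin with the trace. Expanding
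\eqref{poisson} we find
\begin{equation*}
\frac1\ell\int_0^\ell R_{n+1}\,dx=
\frac{(-1)^{n+1}(2n+1)}{\pi}\int_\R k^{2n}\Lambda(k)\,dk .
\end{equation*}
By \eqref{RH} and $\Lambda\geq0$, the radius of the trace series is the
supremum of all $S\geq0$ with $\int e^{Sk^2}\Lambda(k)\,dk<\infty$. By
\eqref{semi}, the integral of $\Lambda$ over the $j$th gap lies between
$c\gamma_j^2/j^2$ and $C\gamma_j^2$. So the radius is $2\beta$. In particular
$T\leq2\beta$.

Next let $\epsilon_x(\lambda)$ be $1$ on the intervals $(E_j^-,\mu_j(x))$,
$-1$ on $(\mu_j(x),E_j^+)$, and $0$ elsewhere. Formula \eqref{product} gives
\begin{equation*}
\log g(x,z)=\frac12\sum_{n=0}^{\infty}(-1)^nz^{-2n-2}
\int\lambda^n\epsilon_x(\lambda)\,d\lambda .
\end{equation*}
By Lemma \ref{algebra} and \eqref{RH}, $T$ is the supremum of all $S>0$ for
which
\begin{equation}\label{moments}
\sup_x\Bigl|\int\lambda^n\epsilon_x(\lambda)\,d\lambda\Bigr|
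\leq C_S\,n!\,S^{-n}\qquad\text{for all }n,
\end{equation}
and $T=0$ if there is no such $S$. As $\lambda^n\leq n!\,S^{-n}e^{S\lambda}$,
we get $T\geq\beta$.

Suppose that $\beta<S<T$. Then $\beta\geq T/2>0$. We obtain a contradiction by
isolating one gap with an interpolating polynomial, as in the proofs of gap
theorems for Dirichlet series. Put $\lambda_i=E_i^+$, and let $j\to\infty$
along a sequence on which $\gamma_j=e^{-(\beta+o(1))\lambda_j}$. Take for $x$
a zero of the eigenfunction belonging to $E_j^+$. Then $\mu_j(x)=E_j^+$, so
$\epsilon_x=1$ on the $j$th gap. Let
\begin{equation*}
n=\lfloor\beta\lambda_j\rfloor,\qquad
Q(\lambda)=\prod_{i\leq2j,\ i\neq j}
\frac{\lambda-\lambda_i}{\lambda_j-\lambda_i},\qquad
Y_j=\int\Bigl(\frac\lambda{\lambda_j}\Bigr)^nQ(\lambda)\epsilon_x(\lambda)\,
d\lambda .
\end{equation*}
The degree of $Q$ is less than $2j$, and its coefficients are bounded by
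$e^{O(j\log j)}=e^{o(\lambda_j)}$. Hence \eqref{moments} gives
\begin{equation}\label{upper}
|Y_j|\leq e^{o(\lambda_j)}\,n!\,(S\lambda_j)^{-n}
=e^{-(1+\log(S/\beta)+o(1))\beta\lambda_j}=o(\gamma_j).
\end{equation}

We now estimate $Y_j$ gap by gap, using $\gamma_i\leq Ce^{-0.9\beta\lambda_i}$.
The $j$th gap contributes $\gamma_j(1+o(1))$. On the $i$th gap with $i\leq2j$,
$i\neq j$, we have $|Q|\leq\gamma_ie^{o(\lambda_j)}$. Together these gaps
contribute at most
\begin{equation*}
e^{o(\lambda_j)}\sup_{\lambda>0}\Bigl(\frac{\lambda}{\lambda_j}\Bigr)^n
e^{-1.8\beta\lambda}=e^{-(1+\log1.8+o(1))\beta\lambda_j}=o(\gamma_j).
\end{equation*}
On the $i$th gap with $i>2j$ we have
$|Q|\leq e^{o(\lambda_j)}(\lambda_i/\lambda_j)^{2j}$. Since $\log r\leq r/e$,
we also have $(\lambda_i/\lambda_j)^{n+2j}\leq e^{0.4\beta\lambda_i}$ for
large $j$. So these gaps contribute at most
\begin{equation*}
e^{o(\lambda_j)}\sum_{i>2j}e^{-\beta\lambda_i/2}
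=e^{-(2+o(1))\beta\lambda_j}=o(\gamma_j).
\end{equation*}
Thus $Y_j=\gamma_j(1+o(1))$, contrary to \eqref{upper}. This proves $T=\beta$.

It remains to prove uniform convergence when $T>0$. The series
$\nu=W(\ell,0,z)/W(0,0,z)$ belongs to $\cG_T$. By \eqref{W}, for real $x,y$ we
have $W(x,y,z)=\nu^{\pm N}W(x_0,y_0,z)$ with $x_0,y_0\in[0,\ell]$ and
$0\leq N\leq1+|x-y|/\ell$. Write $\nu^{\pm1}=1+z^{-1}b$ and expand by the
binomial theorem. Using \eqref{borel}, Lemma \ref{algebra} and
$(j+k)!\geq j!\,k!$, we get for each $S<T$
\begin{equation*}
|\widehat W(x,y,s)|\leq Ce^{|s|^2/4S}\sum_{j}\binom Nj\frac{(C|s|)^j}{j!}
\leq C\exp\Bigl(\frac{|s|^2}{4S}+2\sqrt{CN|s|}\Bigr).
\end{equation*}
The root $s$ of $s(s-2(x-y))=q$ of smaller modulus satisfies $|s|^2\leq|q|$
and $|s||x-y|\leq|q|$. Hence the function $\Phi$ from the proof of Theorem
\ref{main} is bounded by $C\exp(|q|/4S+C\sqrt{|q|})$, with $C$ independent of
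$x$ and $y$. As $S<T$ is arbitrary, \eqref{cauchy} holds uniformly on $\R^2$.
\end{proof}

\section{Periodic potentials in several variables}

If $u$ is a sum of functions of separate Cartesian coordinates, then
\eqref{series} is the product of the one-dimensional series. Among real
periodic potentials, uniform convergence arises in no other way.

\begin{Theorem}\label{torus}
Let $u$ be a smooth real function on $\R^d$, periodic with respect to a
lattice of rank $d$, and let $0<T\leq\infty$. The series \eqref{series}
converges uniformly for $x,y\in\R^d$, $|t|\leq S$, for every $S<T$, if and
only if
\begin{equation*}
u(x)=u_1(e_1\cdot x)+\dots+u_d(e_d\cdot x),
\end{equation*}
where $e_1,\dots,e_d$ is an orthonormal basis and the $u_i$ are smooth real
periodic functions with $\beta(u_i)\geq T$.
\end{Theorem}

\begin{proof}
Sufficiency, as well as the case $d=1$, follows from Theorem \ref{hill}.
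Conversely, let $d\geq2$ and suppose that $|H_n(x,y)|\leq C_SS^{-n}$ for all
real $x,y$ and all $S<T$. We may assume that $u$ has mean zero. Write
$u=\sum_{\xi\in\Xi}c_\xi e^{i\xi\cdot x}$, where $\Xi$ is the dual lattice.
Let $\alpha$ run over the primitive vectors of $\Xi$, one from each pair
$\pm\alpha$, and put $e_\alpha=\alpha/|\alpha|$. Then
\begin{equation}\label{ridge}
u(x)=\sum_\alpha u_\alpha(e_\alpha\cdot x),\qquad
u_\alpha(s)=\sum_{j\neq0}c_{j\alpha}e^{ij|\alpha|s}.
\end{equation}

\smallskip
\emph{Step 1. The coefficients $H_n^\alpha$ of $u_\alpha$ satisfy
$|H_n^\alpha(s,s)|\leq C_SS^{-n}$.}
As in \cite{ERT}, we recover the directional potentials from pairs of distant
points. By induction from \eqref{int}, for $n\geq1$ the coefficient $H_n(x,y)$
is a finite sum of integrals
\begin{equation*}
\int_{[0,1]^k}\varphi(\sigma)\prod_{i=1}^k
(\pd^{a_i}u)\bigl(y+\sigma_i(x-y)\bigr)\,d\sigma,
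\end{equation*}
with multi-indices $a_i$ and weights $\varphi\in L^1$ which do not depend on
$u$. Choose $\omega\in\R^d$ such that $\Xi\cap\omega^\perp=\Z\alpha$. Put
$x=y+r\omega$ and insert the Fourier series of $u$. By the Riemann--Lebesgue
lemma and dominated convergence, only the terms with all frequencies in
$\Z\alpha$ survive as $r\to\infty$. These terms do not depend on $r$, and
their sum is the diagonal coefficient of the potential
$u_\alpha(e_\alpha\cdot x)$. Therefore
\begin{equation*}
\lim_{r\to\infty}H_n(y+r\omega,y)=
H_n^\alpha(e_\alpha\cdot y,e_\alpha\cdot y),
\end{equation*}
and the bound follows. In particular $\beta(u_\alpha)\geq T$.

\smallskip
\emph{Step 2. The potential is meromorphic on $\C^d$.}
The $u_\alpha$ are uniformly bounded in $C^1$. By Theorem \ref{main} and the
remark after it, $u_\alpha=2(\log\tau_\alpha)''$, where the entire functions
$\tau_\alpha$ are uniformly bounded on compact sets and $\tau_\alpha(0)=1$.

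Fix $R>0$. The period of $u_\alpha$ is $2\pi/|\alpha|$. So one pole in the
strip $|\im s|\leq R+3$ gives at least $|\alpha|/\pi-1$ zeros of $\tau_\alpha$
in the disc $|s|\leq R+4$. By Jensen's formula this is impossible for large
$|\alpha|$. For such $\alpha$, the Borel--Carath\'eodory inequality applied to
$\log\tau_\alpha$ bounds $u_\alpha$ uniformly on $|s|\leq R+2$, and hence by
periodicity on $|\im s|\leq R+1$. Since $u_\alpha$ has mean zero, its Fourier
series gives $|u_\alpha(s)|\leq Ce^{-|\alpha|}$ for $|\im s|\leq R$.

Thus \eqref{ridge} defines a meromorphic function on $\C^d$. Its poles are the
hyperplanes $e_\alpha\cdot x=a$, where $a$ is a pole of $u_\alpha$. We call
them \emph{polar hyperplanes}. They have $\im a\neq0$ and are permuted by
complex conjugation. Their imaginary parts $e_\alpha\cdot\eta=\im a$ form a
locally finite family of hyperplanes in $\R^d$.

\smallskip
\emph{Step 3. A condition on each polar hyperplane.}
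Let $\Pi$ be the polar hyperplane $s=e_\alpha\cdot x-a=0$, and let $x'$ be the
orthogonal coordinates along it. Let $x_0\in\Pi$ lie on no other polar
hyperplane. By \eqref{pole}, near $x_0$
\begin{equation*}
u=-\frac{p(p+1)}{s^2}+b_0(x')+b_1(x')s+\cdots,\qquad p\geq1.
\end{equation*}
We claim that $b_1$ vanishes at $x_0$.

The coefficient $H_n(x,x)$ is an orthogonally invariant differential
polynomial in $u$. It has weight $2n$ if $u$ has weight $2$ and each
derivative has weight $1$. So its Laurent coefficient at $s^{k-2n}$ is a
differential polynomial of weight $k$ in the $b_j$, where $b_j$ has weight
$j+2$. First derivatives of $b_0$ are excluded by the symmetry $x'\mapsto-x'$.
Hence
\begin{equation}\label{laurent}
\frac{(2n)!}{4^nn!}H_n(x,x)=
s^{-2n}\bigl(A_n+B_nb_0s^2+D_nb_1s^3+O(s^4)\bigr),
\end{equation}
with constants which can be computed in dimension one. From \eqref{lenard} we
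get $A_0=1$, $D_0=0$ and
\begin{align*}
A_{n+1}&=\frac{(2n+1)\bigl(n(n+1)-p(p+1)\bigr)}{2(n+1)}\,A_n,\\
D_{n+1}&=\frac{(n-1)\bigl((2n-2)^2-(2p+1)^2\bigr)D_n+(4n-1)A_n}{2(2n-1)}.
\end{align*}
Also $B_n$ is a multiple of $A_{n-1}$, since adding $c$ to $u$ multiplies
\eqref{series} by $e^{ct}$.

The number $A_n$ has the sign $(-1)^n$ for $n\leq p$, and it vanishes for
$n>p$. By induction, $D_{n+1}$ has the sign $(-1)^n$ for $1\leq n\leq p$. For
$n>p$ the ratio $D_{n+1}/D_n$ is nonzero and asymptotic to $n^2$. So
$|D_n|\geq c^n(n!)^2$ for some $c>0$, while $A_n=B_n=0$ for $n\geq p+2$.

Let $h_n(\zeta)$ be the restriction of $H_n(x,x)$ to the complex line
$x=\re x_0+\zeta\im x_0$. On this line $s=(\zeta-i)\im a$, and the poles of
$u$ form a discrete set. Fix a small circle around $\zeta=i$. If
$b_1(x_0')\neq0$, then \eqref{laurent} and Cauchy's inequality give
\begin{equation}\label{lower}
\max|h_n|\geq c_1^n\,n!
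\end{equation}
on this circle, for some $c_1>0$ and all large $n$.

On the other hand, suppose that $u$ is holomorphic and bounded by $M$ on a
complex ball of radius $r$ about $y$. Apply \eqref{int} $n$ times, reducing
the radius by $r/n$ each time. Cauchy's inequalities give
\begin{equation*}
|H_n(y,y)|\leq\frac{(M+2dn^2/r^2)^n}{n!}\leq C^nn!.
\end{equation*}
For real $\zeta$ we have the better bound $|h_n|\leq C^n$. Take a bounded
domain in the upper half-plane which contains the circle, has a real segment
in its boundary, and has no poles in its closure. The two constants theorem
gives $|h_n|\leq C^n(n!)^\theta$ on the circle, with $\theta<1$ independent of
$n$. This contradicts \eqref{lower} and proves the claim.

We have shown that on $\Pi$
\begin{equation*}
0=b_1=\mathrm{const}+\sum_{\alpha'\neq\alpha}
(e_\alpha\cdot e_{\alpha'})\,u_{\alpha'}'(e_{\alpha'}\cdot x).
\end{equation*}
Let $X$ be the intersection of $\Pi$ with a non-parallel polar hyperplane, and
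let $\Pi_1,\dots,\Pi_k$ be all polar hyperplanes other than $\Pi$ which
contain $X$. Their normals lie in a real plane containing $e_\alpha$. Orient
this plane, and let $\theta_i\in(0,\pi)$ be the angle from $\Pi$ to $\Pi_i$.
The third order pole of $b_1$ along $X$ must vanish, so
\begin{equation}\label{locus}
\sum_{i=1}^kp_i(p_i+1)\frac{\cos\theta_i}{\sin^3\theta_i}=0,
\end{equation}
with positive integers $p_i$. This is the first of the locus equations, which
appear for terminating expansions in \cite{CFV}.

\smallskip
\emph{Step 4. Any two polar hyperplanes are parallel or orthogonal.}
We use a minimal distance argument, like Kelly's proof of the
Sylvester--Gallai theorem. Suppose that there are oblique pairs. By local
finiteness we can choose one whose intersection $X$ has $\im X$ as close as
possible to the origin. Take the imaginary parts of all polar hyperplanes
containing $X$, and intersect them with the real plane spanned by their
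normals. We get finitely many lines through a point $\eta_0$, none of them
through the origin, and $|\eta_0|=\operatorname{dist}(0,\im X)$.

The origin lies in a sector between two adjacent lines $l_1$ and $l_2$. Let
$\phi$ be its angle. Apply \eqref{locus} to $l_1$, measuring angles across
this sector, so that $\phi\leq\theta_i<\pi$. If $\phi\geq\pi/2$, no term in
\eqref{locus} is positive, and so all $\theta_i$ equal $\pi/2$. Then there are
only two lines and they are orthogonal, contrary to the choice of $X$. Hence
$\phi<\pi/2$.

If $r_1,r_2>0$ are the distances from the origin to $l_1,l_2$, then
\begin{equation*}
|\eta_0|^2=\frac{r_1^2+r_2^2+2r_1r_2\cos\phi}{\sin^2\phi}.
\end{equation*}
Replace the polar hyperplane belonging to $l_2$ by its complex conjugate. This
replaces $l_2$ by $-l_2$ and changes the sign of the term $2r_1r_2\cos\phi$.
We obtain an oblique pair which is closer to the origin, a contradiction.

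\smallskip
A nonzero $u_\alpha$ is periodic with mean zero, so it is not a polynomial. By
Corollary \ref{poles} it has a pole. Step 4 now shows that the vectors
$e_\alpha$ with $u_\alpha\neq0$ are mutually orthogonal. Together with Step 1
this shows that \eqref{ridge} is the required decomposition.
\end{proof}

\end{document}
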